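\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\omv}{\textnormal{\textsf{OMv}}}
\newcommand{\oumv}[1]{\ensuremath{\mathsf{OuMv}_{#1}}}
\newcommand{\ov}{\textnormal{\textsf{OV}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\defi}{def}

\title{Near-Linear Lower Bounds for Families of Dynamic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Henzinger, Paz and Sricharan showed that dynamic maximum matching, $(s,t)$-distance and densest subgraph stay hard on constant-degree graphs, expanders and power-law graphs. Under the \omv{} conjecture, their bound on the time per operation is $N^{1/2-o(1)}$ for the first two problems and $N^{1/4-o(1)}$ for the third. Recomputing the answer takes $N^{1+o(1)}$ time.

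We show that recomputation is optimal for all three problems on all three families, assuming the $k$-Cycle hypothesis. For densest subgraph the optimal bound also follows from the Orthogonal Vectors conjecture, or from the tensor version of \omv{}, with any polynomial preprocessing time. Under \omv{} itself we double both exponents for densest subgraph, ruling out update time $O(N^{1/2-\epsilon})$ together with query time $O(N^{1-\epsilon})$. The densest subgraph bounds are new even for unrestricted graphs. For matching we also prove, with no hypothesis, that each family is as hard as general graphs with a comparable number of edges. Maximum degree three suffices for the expanders, and every exponent $\beta>2$ is allowed for the power law.
\end{abstract}

\section{Introduction}

A fully dynamic algorithm stores a graph under edge insertions and deletions and reports, on request, some quantity of the current graph. It can always solve the static problem afresh. On a sparse graph with $N$ nodes this takes $O(N)$ time for the $(s,t)$-distance, and $N^{1+o(1)}$ time for a maximum matching~\cite{CKL22,OAI26} or a densest subgraph~\cite{Gol84,CKL22}. We ask whether a promise about the structure of the graph allows a polynomial saving.

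Henzinger, Paz and Sricharan~\cite{HPS22} studied this question for three families, under the Online Matrix-Vector (\omv{}) conjecture~\cite{HKNS15}. To compare results, call a problem \emph{$(x,y)$-hard} on a family if for no $\epsilon>0$ is there an algorithm with amortized update time $O(N^{x-\epsilon})$ and query time $O(N^{y-\epsilon})$. On sparse graphs neither exponent can exceed $1$ for our three problems, so $(1,1)$-hardness is the strongest possible statement.

\subparagraph{Constant-degree graphs.}
Here matching and distance are $(1/2,1)$-hard, and densest subgraph is $(1/4,1/2)$-hard~\cite{HPS22}. Without a degree bound, Probst Gutenberg, Vassilevska Williams and Wein~\cite{PVW20} obtained a near-linear bound for distances from the $k$-Cycle hypothesis. For densest subgraph, the best bound we know of in unrestricted graphs is $(1/3,2/3)$-hardness~\cite[Theorem~3.23]{HKNS15}.

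\subparagraph{Expanders.}
The exponents of~\cite{HPS22} persist on constant-degree expanders, although the expanders used there for matching are not bipartite. Abboud and Wallheimer~\cite{AW23,AW24} gave self-reductions from arbitrary graphs to expanders of unrestricted degree. These carry the $(1/3,2/3)$ bound for densest subgraph over to such expanders.

\subparagraph{Power-law graphs.}
The exponents of~\cite{HPS22} also hold when the number of nodes of degree $d$ is proportional to $d^{-\beta}$. Their range is $\beta>2$ for matching and distance, and $\beta>2.74$ for densest subgraph.

\subsection{Our Results}

A graph is \emph{subcubic} if its maximum degree is at most three. Subcubic expanders belong to the first two families at once, so we treat them and power-law graphs. The hypotheses are stated in Section~\ref{sec:prelim}, and Table~\ref{tab:results} lists the exponents.

\begin{enumerate}
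\item \emph{Optimal bounds.} Under the $k$-Cycle hypothesis, all three problems are $(1,1)$-hard on subcubic expanders, and on power-law graphs for every $\beta>2$ (Theorems~\ref{thm:match}, \ref{thm:dist} and~\ref{thm:dense}). For matching and distance the graphs are bipartite. For these two problems the new content is the restriction to the families, since the exponent for unrestricted graphs comes from the argument of~\cite{PVW20}.

\item \emph{Densest subgraph.} On the same families, densest subgraph is $(1/2,1)$-hard under \omv{}. It is $(1,1)$-hard under the Orthogonal Vectors (\ov{}) conjecture, and also under the \oumv{k} conjectures of Jin and Xu~\cite{JX22} (Theorem~\ref{thm:dense}). These bounds allow any polynomial preprocessing time.

\item \emph{Degree trade-off.} With maximum degree $O(N^\tau)$, densest subgraph is $(\frac{1+\tau}2,1+\tau)$-hard under \omv{} and $(1,1+\tau)$-hard under the \oumv{k} conjectures (Theorem~\ref{thm:vary}). In general graphs this improves the \omv{} bound from $(1/3,2/3)$ to $(1,2)$.

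\item \emph{An unconditional equivalence.} A matching algorithm for subcubic expanders, or for power-law graphs, yields an equally fast algorithm for all graphs with $O(N)$ nodes and edges (Theorem~\ref{thm:equiv}). Hence lower bounds in terms of the number of edges transfer to the families, whatever hypothesis they rest on.
\end{enumerate}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|l|}
\hline
Problem & Family & Before (\omv{}) & Now & Hypothesis\\ \hline
Matching & all three & $(1/2,1)$ & $(1,1)$ & $k$-Cycle\\ \hline
$(s,t)$-distance & all three & $(1/2,1)$ & $(1,1)$ & $k$-Cycle\\ \hline
Densest subgraph & all three & $(1/4,1/2)$ & $(1/2,1)$ & \omv{}\\
 & & & $(1,1)$ & \ov{}, or all \oumv{k}, or $k$-Cycle\\ \cline{2-5}
 & degree $O(N^\tau)$ & $(1/3,2/3)$ for $\tau=1$ & $(\frac{1+\tau}2,1+\tau)$ & \omv{}\\
 & & & $(1,1+\tau)$ & all \oumv{k}\\ \hline
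\end{tabular}
\caption{Exponents of the update time and the query time.}
\label{tab:results}
\end{table}

The results have three limitations. First, we do not obtain $(1,1)$-hardness from \omv{} alone, and under \omv{} the exponents for matching and distance remain those of~\cite{HPS22}. Second, the bounds from $k$-Cycle assume preprocessing time $O(N^{2-\epsilon})$, as in~\cite{PVW20}; see Remark~\ref{rem:pre}. Third, for distances the expansion constant depends on $\epsilon$. For the other two problems it is absolute.

\subsection{Our Techniques}

The earlier reductions for densest subgraph spend a gadget of polynomial size on every matrix entry. We spend constant size, by making the density count reachable nodes. Suppose a graph can be oriented so that one node $r$ has out-degree $d+1$ and all others have out-degree $d$. A set then has density above $d$ exactly when it contains $r$ and no arc leaves it. The smallest such set is the set $R$ of nodes reachable from $r$, so the maximum density is $d+1/|R|$. This uses the classical duality between density and orientations~\cite{Hak65,Cha00}. Counting reachable nodes is hard by an argument of Abboud and Vassilevska Williams~\cite{AV14}. To reach degree three, we let the two ends of an edge share it.

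For all three problems, we keep the graph inside its family by changing it only through degree-preserving switches, and by obtaining the expansion from edges that never change. What varies is how the expander is kept from affecting the answer. For densest subgraph, no arc leaves it. For matching, its nodes have pendant neighbours, as in the approach of~\cite{AW23}. For distances, it lies at the bottom of slowly branching trees, a stretched form of the reinforced forests of~\cite{HPS22}.

\subparagraph{Organisation.}
Section~\ref{sec:prelim} gives the hypotheses and the shared tools. Sections~\ref{sec:match}, \ref{sec:dist} and~\ref{sec:dense} treat matching, distance and densest subgraph. Appendix~\ref{sec:related} discusses further work.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple and unweighted. The maximum density of $G$ is $\rho(G)=\max_{S\neq\emptyset}|E(S)|/|S|$. A graph is an \emph{$h$-expander} if at least $h|S|$ edges leave every set $S$ that contains at most half of the nodes. A query returns one exact value: the matching size, the distance, or $\rho(G)$.

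An algorithm for a family need only work if the graph belongs to the family at all times. It has times $p,u,q$ if preprocessing, $U$ updates and $Q$ queries take total time $p+Uu+Qq$. It may be randomized, with error probability $1/3$ per query. Our operation sequences do not depend on its answers, so logarithmically many independent copies make all answers correct with high probability. We omit this factor. We always assume that $\epsilon$ is small, and in particular that $\epsilon<1/2$.

The following conjectures concern randomized algorithms on the word RAM.

\begin{conjecture}[\oumv{k}~\cite{JX22}]
Fix $k\ge2$. A set $M\subseteq[n]^k$ may be preprocessed in polynomial time. Then $n$ queries $(U_1,\dots,U_k)$ with $U_j\subseteq[n]$ arrive online, each asking whether $M$ meets $U_1\times\dots\times U_k$. For no $\epsilon>0$ can they be answered in total time $O(n^{k+1-\epsilon})$.
\end{conjecture}

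The case $k=2$ is equivalent to the \omv{} conjecture~\cite{HKNS15}.

\begin{conjecture}[\ov{} in moderate dimension~\cite{GIKW17}]
For no $\epsilon>0$ can one decide in time $n^{2-\epsilon}w^{O(1)}$ whether two lists of $n$ vectors in $\{0,1\}^w$ contain a pair, one from each list, with disjoint supports.
\end{conjecture}

\begin{conjecture}[$k$-Cycle~\cite{LVW18,AHR19,PVW20}]
For every $\epsilon>0$ there is a constant $k$ such that a directed $k$-cycle in a digraph with $m$ arcs cannot be detected in time $O(m^{2-\epsilon})$.
\end{conjecture}

Hardness under the first two conjectures allows any polynomial preprocessing time. Hardness under $k$-Cycle allows preprocessing time $O(N^{2-\epsilon})$.

\paragraph{Expanders.}

\begin{fact}\label{fact:exp}
There are constants $\Delta_0,h_0>0$ such that, for every $n\ge2$, an $h_0$-expander on $n$ nodes with maximum degree at most $\Delta_0$ can be built in time $O(n)$.
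\end{fact}

To obtain it, take the Margulis--Gabber--Galil expander~\cite{GG81} on $\lceil\sqrt n\rceil^2\le 2n$ nodes, merge disjoint pairs until $n$ nodes remain, and discard loops and parallel edges. We call the result a \emph{base expander}.

\begin{lemma}\label{lem:cluster}
Let $X$ be an $h$-expander with maximum degree $\Delta$. Suppose the nodes of $H$ are partitioned into nonempty connected clusters $C_x$, for $x\in V(X)$, of size at most $b$. Suppose also that an edge joins $C_x$ and $C_y$ whenever $xy\in E(X)$. Then $H$ has expansion at least $h/(b(1+\Delta+h))$.
\end{lemma}

\begin{proof}
Let $|S|\le|\bar S|$, and let $c$ edges leave $S$. At most $c$ clusters meet both sides. Let $A$ and $B$ index the clusters contained in $S$ and in $\bar S$. Both have size at least $|S|/b-c$, so at least $h(|S|/b-c)$ edges of $X$ leave $A$. At most $c$ of them end in $B$, and at most $\Delta c$ end at a split cluster. Hence $(1+\Delta)c\ge h(|S|/b-c)$.
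\end{proof}

A \emph{switch} deletes two disjoint edges $ab$ and $ce$, and then inserts $ae$ and $cb$. It consists of four updates and preserves all degrees.

\begin{definition}
A \emph{switching $h$-expander} is a dynamic subcubic graph that changes only by switches, and whose \emph{static} edges, those that never change, form a spanning $h$-expander.
\end{definition}

Such a graph is a subcubic $h$-expander after every single update.

\paragraph{Power laws.}
Following~\cite{ACL01}, a graph obeys the \emph{$(A,\beta)$-power law} if it has $\lfloor A/d^\beta\rfloor$ nodes of degree $d$ for every $d\ge1$. A \emph{dynamic $\beta$-power-law graph} obeys one such law exactly at the start and at every query. At all other times it is at most two edge insertions away from obeying it. So at most four nodes are off by one, which is the slack used in~\cite{HPS22}. A graph that obeys the law and changes by switches qualifies. We regard $\beta$ as fixed and the evaluation of $\lfloor A/d^\beta\rfloor$ as an elementary operation.

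The next lemma extends the padding by stars in~\cite{HPS22} to all $\beta>2$.

\begin{lemma}\label{lem:pad}
For every $\beta>2$ there is a constant $c_\beta\ge2$ with the following property. Let $H$ have $n$ nodes, with degrees between $1$ and a constant $\Delta$. In time $O(n^{3/2})$ one can build a graph $P$ with $O(n)$ nodes such that the disjoint union of $H$ and $P$ obeys an $(A,\beta)$-power law. Every component of $P$ is a star or a $K_{d,d}$ with $d\le c_\beta$.
\end{lemma}

\begin{proof}
Choose an integer $c=c_\beta\ge 2$ with $\sum_{d>c}d^{1-\beta}\le1/4$, and put $A_0=\lceil4\Delta^\beta n\rceil+8c^3$. As $A$ runs through the integers from $A_0$ to $2A_0$, the sum $\sum_{d\ge2}\lfloor A/d^\beta\rfloor$ grows by at most $(\zeta(2)-1)A_0+\sqrt{2A_0}<A_0$. So some step changes only the number of nodes of degree one, and that step flips the parity of the degree sum. Fix an $A$ in this range whose degree sum is even. Trying all candidates takes time $O(n^{3/2})$.

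For each $d\le\Delta$ the law asks for at least $n$ nodes of degree $d$, so $H$ exceeds none of its counts. For $2\le d\le c$, group the missing nodes of degree $d$ into copies of $K_{d,d}$, leaving fewer than $2d$ of them. Make every remaining missing node of degree $d\ge2$ the centre of a star with $d$ leaves. This uses at most $A/4+2c^3\le A/2$ leaves, while at least $A-n\ge3A/4$ nodes of degree one were missing. The number still missing is even, because the target degree sum and the current degree sum are both even. Join these nodes in pairs. The union has at most $\zeta(\beta)A=O(n)$ nodes.
\end{proof}

\paragraph{From cycles to reachability.}
We use the known reduction from $k$-Cycle to dynamic path problems (see~\cite{PVW20}) in a bounded-degree form.

\begin{lemma}\label{lem:cycle}
For fixed $k\ge3$, detecting a $k$-cycle in a digraph with $m$ arcs reduces, with bounded error and in time $O(m\log m)$, to $O(1)$ runs of the following process.

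A digraph $D$ has $n=O(m\log m)$ nodes in layers $0,\dots,L$, where $L=O(\log n)$, with $s$ in layer $0$ and $t$ in layer $L$. It starts empty and undergoes $O(n)$ arc updates and $O(n)$ queries whether $s$ reaches $t$. Every arc goes from one layer to the next. In- and out-degrees are at most two, total degrees are at most three, and at each query $t$ has exactly one incoming arc.
\end{lemma}

\begin{proof}
Discard isolated nodes. As in colour coding~\cite{AYZ95}, split the nodes uniformly at random into $V_0,\dots,V_{k-1}$, and let $V_k$ be a copy of $V_0$. Keep the arcs from $V_i$ to $V_{i+1}$ for $i<k-1$, redirect those from $V_{k-1}$ to $V_0$ into $V_k$, and drop all others. A path from $v\in V_0$ to its copy $v'$ gives a $k$-cycle. A given $k$-cycle gives such a path with probability at least $k^{-k}$.

Let $\ell=\lceil\log_2m\rceil$. Replace each node $v$ by an arc $v^-\to v^+$, a binary in-tree with root $v^-$, and a binary out-tree with root $v^+$. The trees have one leaf, at depth exactly $\ell$, for each arc entering or leaving $v$, respectively. Inner nodes may have a single child, and a tree for no arcs is just its root. Each kept arc joins its two leaves. With $s$ and $t$ added, the nodes fall into layers $0,\dots,L$ for $L=k(2\ell+2)+3$, with at most $2m$ nodes in each. We reserve $2m$ nodes per layer and insert the arcs above.

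Now, for each $v\in V_0$, insert $s\to v^-$ and $(v')^+\to t$, query, and delete these two arcs.
\end{proof}

\section{Lower Bounds for Dynamic Maximum Matching}\label{sec:match}

Let $\defi(G)$ be the number of nodes that a maximum matching of $G$ leaves uncovered. It is unchanged by the two rules of Karp and Sipser~\cite{KS81}:
\begin{itemize}
\item \emph{pruning} deletes a node of degree one together with its neighbour;
\item \emph{folding} deletes a node of degree two and identifies its two neighbours.
\end{itemize}
Let $G$ be a dynamic graph that starts empty, has at most $m$ nodes, and never has more than $m$ edges. We transform it in steps that preserve $\defi$. If $G$ respects a fixed bipartition, so will each new graph. Otherwise the references to sides can be ignored.

\subsection{Constant-Degree Graph}

Add $2m$ isolated edges, called \emph{links}, each with one end on each side. Represent a node $v$ of degree $d$ by a path $v,x_1,y_1,\dots,x_d,y_d$, where each $x_iy_i$ is a link and $y_i$ is on the side of $v$. An edge $uv$ of $G$ joins a $y$-node on the path of $u$ to a $y$-node on the path of $v$. Each $y$-node takes one such edge. Call the resulting graph $G_1$.

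To insert an edge, append an unused link to both paths and join the new ends. To delete an edge, remove it, cut its two links out of their paths, and close the gaps. Each operation takes $O(1)$ updates, and $G_1$ stays subcubic if deletions come first. Pruning the unused links and folding all nodes $x_i$ turns $G_1$ into $G$. Hence $\defi(G_1)=\defi(G)$.

\subsection{Expander Graph}

\paragraph{Reduction graph.}
We first build a graph $G_2$ on top of $G_1$.
\begin{itemize}
\item Each node $v$ of $G_1$ has three \emph{slots}. Each slot $p$ has a new \emph{dummy} node $\bar p$ on the side opposite to $v$. While $p$ is free, the edge $v\bar p$ is present.
\item An edge $uv$ of $G_1$ occupies a slot $p$ of $u$ and a slot $q$ of $v$. It is represented by the two edges $uv$ and $\bar p\bar q$.
\item Each node $v$ of $G_1$ has a static edge to a new \emph{anchor} node on the opposite side.
\item A base expander $X$ is placed on the dummies and anchors. Each of its edges is subdivided once or twice, so as to respect the sides.
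\item The dummies, anchors and subdivision nodes are called \emph{guards}. Each guard gets a new neighbour of degree one.
\end{itemize}
Inserting $uv$ into $G_1$ is the switch from $u\bar p,v\bar q$ to $uv,\bar p\bar q$, and deleting it is the reverse switch. So all degrees in $G_2$ are fixed, and they are bounded by an absolute constant.

To obtain $H$, replace each node of $G_2$ of degree $d$ by a static path on $2d-1$ nodes. Attach its $d$ edges to the first, third, fifth, \dots{} node of the path, using a fixed node for each slot and for the changing edge of each dummy.

\begin{lemma}\label{lem:matchhost}
For an absolute constant $h>0$, the graph $H$ is a switching $h$-expander with $O(m)$ nodes. Each update of $G$ causes $O(1)$ switches, after which $\defi(H)=\defi(G)$.
\end{lemma}

\begin{proof}
The graph $H$ is subcubic, and a switch in $G_2$ is a switch in $H$. Folding the even-numbered nodes of the paths turns $H$ into $G_2$. Pruning all guards turns $G_2$ into $G_1$. This proves the claim on $\defi$.

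For the expansion, assign each edge of $X$ to one of its ends. The cluster of a node $x$ of $X$ consists of $x$, the subdivision nodes of its assigned edges, the pendant neighbours of all these guards, and the node that $x$ anchors, if any. Replace each of these nodes by its path. The clusters partition $H$, have constant size, and are connected by static edges. So Lemma~\ref{lem:cluster} applies to the static edges.
\end{proof}

\subsection{Power-law Graph}

Add to $H$ the graph $P$ of Lemma~\ref{lem:pad}. The union is a dynamic $\beta$-power-law graph, and it is bipartite if $H$ is. The number $\defi(P)$ is fixed and can be read off the components of $P$. Together with Lemma~\ref{lem:matchhost}, this proves the following.

\begin{theorem}\label{thm:equiv}
Let $h$ be as in Lemma~\ref{lem:matchhost}, and let $\beta>2$. Suppose the size of a maximum matching can be maintained with nondecreasing times $p(N),u(N),q(N)$ on subcubic $h$-expanders, or on $\beta$-power-law graphs. Then, for a constant $c$, it can be maintained with times
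\[
p(cm)+O(m^{3/2}),\qquad O(u(cm)),\qquad O(q(cm))
\]
on all initially empty graphs with at most $m$ nodes and at most $m$ edges. The same holds if both the assumption and the conclusion are restricted to graphs with a fixed bipartition. For expanders, it also holds for deciding whether a perfect matching exists.
\end{theorem}

\paragraph{Complexity of the reduction.}

\begin{theorem}\label{thm:match}
Under the $k$-Cycle hypothesis, maximum matching is $(1,1)$-hard on bipartite subcubic $h$-expanders, for an absolute constant $h>0$, and on bipartite $\beta$-power-law graphs, for every $\beta>2$. On the expanders this holds even for deciding whether a perfect matching exists.
\end{theorem}

\begin{proof}
Take $D$ from Lemma~\ref{lem:cycle} and apply the standard reduction to matching~\cite{AV14}. Create a node $x^{\rm out}$ for every $x\ne t$ and a node $x^{\rm in}$ for every $x\neq s$. Add the edges $x^{\rm in}x^{\rm out}$ for $x\ne s,t$, and the edge $x^{\rm out}y^{\rm in}$ for each arc $x\to y$. The edges of the first kind form a matching that misses only $s^{\rm out}$ and $t^{\rm in}$. Its augmenting paths correspond to the paths from $s$ to $t$ in $D$. So there is a perfect matching if and only if $s$ reaches $t$.

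This bipartite graph has $O(n)$ nodes and edges, and undergoes $O(n)$ operations. Suppose an algorithm for one of the families has $p=O(N^{2-\epsilon})$ and $u,q=O(N^{1-\epsilon})$. By Theorem~\ref{thm:equiv}, a run then takes time $O(n^{2-\epsilon})=O(m^{2-\epsilon/2})$. This holds for every $k$, contradicting the hypothesis.
\end{proof}

\section{Lower Bounds for Dynamic $(s,t)$-Distance}\label{sec:dist}

\begin{theorem}\label{thm:dist}
Assume the $k$-Cycle hypothesis. For every $\epsilon>0$ there is an $h>0$ such that no algorithm maintains the $(s,t)$-distance on bipartite subcubic $h$-expanders with preprocessing time $O(N^{2-\epsilon})$ and update and query time $O(N^{1-\epsilon})$. The same bound holds on bipartite $\beta$-power-law graphs, for every $\beta>2$.
\end{theorem}

\subsection{Expander Graph}

Fix constants $C,\delta>0$. Let $G$ be a dynamic subcubic graph on $n$ nodes with a fixed bipartition, and let $L\le C\log_2n$. Put $j=\lceil\delta\log_2n\rceil$ and $\lambda=\lceil3C/\delta\rceil$, so that $j\lambda\ge3L$.

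\paragraph{Reduction graph.}
The graph $H$ is built on the nodes of $G$ as follows.
\begin{itemize}
\item Each node of $G$ has static edges to three new \emph{ports}. Each port $p$ has a dummy $\bar p$, and the edge $p\bar p$ is present while $p$ is free.
\item An edge $uv$ of $G$ occupies a port $p$ of $u$ and a port $q$ of $v$. It is represented by the edges $pq$ and $\bar p\bar q$.
\item Each port and each dummy is joined to the root of its own complete binary tree of height $j$. Every edge of these trees is replaced by a path of length $\lambda$.
\item A base expander $X$ is placed on the set of all leaves. To keep the degree at three, each leaf is made the first node of a path on $\Delta_0$ nodes, and its $X$-edges are attached to distinct nodes of that path.
\item A port is on the side opposite to its node, and its dummy is on the side opposite to the port. This determines the sides in the trees and paths. An $X$-edge with both ends on one side is subdivided once.
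\end{itemize}
Then $H$ is bipartite and subcubic, it has $O(n^{1+\delta})$ nodes, and each update of $G$ is one switch.

\begin{lemma}\label{lem:distances}
For nodes $s,t$ of $G$, we have $\dist_G(s,t)\le L$ if and only if $\dist_H(s,t)\le3L$.
\end{lemma}

\begin{proof}
Without the trees and $X$, the graph $H$ consists of $G$ with every edge subdivided twice, pendant paths at the free ports, and isolated edges $\bar p\bar q$. There the distance from $s$ to $t$ is $3\dist_G(s,t)$. A simple path from $s$ to $t$ that enters a tree at its root can leave it only through a leaf. Such a path has length more than $j\lambda\ge3L$.
\end{proof}

\begin{lemma}\label{lem:distexp}
The graph $H$ is a switching $h$-expander, where $h>0$ depends only on $C$ and $\delta$.
\end{lemma}

\begin{proof}
Let $Y$ be the forest of the complete binary trees before subdivision, together with $X$ on its set $\Lambda$ of leaves. Consider a cut $(S,\bar S)$ of $Y$ with $c$ edges and $|S|\le|\bar S|$. The inner nodes in $S$ have $2|S\setminus\Lambda|$ children, and each child lies in $S$ or gives a cut edge. So $2|S\setminus\Lambda|\le|S|+c$, that is, $|S\cap\Lambda|\ge(|S|-c)/2$. Likewise $|\bar S\cap\Lambda|\ge(|\bar S|-c)/2\ge(|S|-c)/2$. The expansion of $X$ gives $c\ge h_0(|S|-c)/2$. Hence $Y$ has expansion at least $h_0/(2+h_0)$.

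Now form a cluster from each node of $Y$ and the inner nodes of the path to its parent. A root also takes its port or dummy, and each node of $G$ joins the cluster of its first port. A leaf also takes its path, and each subdivision node of an $X$-edge joins one of its two neighbours. The clusters have size $O(\lambda+\Delta_0)$ and are connected by static edges, so Lemma~\ref{lem:cluster} applies.
\end{proof}

\subsection{Power-law Graph}

Add to $H$ the graph $P$ of Lemma~\ref{lem:pad}. The union is a bipartite dynamic $\beta$-power-law graph with $O(n^{1+\delta})$ nodes, and the distances within $H$ are unchanged.

\paragraph{Complexity of the reduction.}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
Choose $k$ such that $k$-cycles cannot be detected in time $O(m^{2-\epsilon/2})$. Let $G$ be the undirected graph underlying the digraph $D$ of Lemma~\ref{lem:cycle}. It is subcubic, the parity of the layers gives a bipartition, and $L\le C\log_2n$ for some $C=C(k)$. A path of length at most $L$ from $s$ to $t$ must advance one layer at each step. So $s$ reaches $t$ in $D$ if and only if $\dist_G(s,t)\le L$.

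Build $H$ with $\delta=\epsilon/4$, take $h$ from Lemma~\ref{lem:distexp}, and add $P$ in the power-law case. By Lemma~\ref{lem:distances}, an algorithm as in the theorem performs a run in time
\[
O(N^{2-\epsilon}+nN^{1-\epsilon})=O\bigl(n^{(1+\epsilon/4)(2-\epsilon)}\bigr)=O(m^{2-\epsilon/2}),
\]
contrary to the choice of $k$.
\end{proof}

\section{Lower Bounds for Dynamic Densest Subgraph}\label{sec:dense}

\begin{theorem}\label{thm:dense}
On subcubic $h$-expanders, for an absolute constant $h>0$, and on $\beta$-power-law graphs, for every $\beta>2$, maintaining the maximum density is
\begin{enumerate}
\item[(a)] $(1-1/k,1)$-hard under \oumv{k} for each even $k$, and in particular $(1/2,1)$-hard under \omv{};
\item[(b)] $(1,1)$-hard under each one of the following: the \ov{} conjecture, the \oumv{k} conjectures for all $k$, and the $k$-Cycle hypothesis.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:vary}
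Let $0\le\tau\le1$. On graphs of maximum degree $O(N^\tau)$, maintaining the maximum density is $(\frac{1+\tau}2,1+\tau)$-hard under \omv{}. It is $(1,1+\tau)$-hard if \oumv{k} holds for all $k$.
\end{theorem}

Both theorems rest on the following lemma.

\begin{lemma}\label{lem:tokens}
Let $\lambda,\sigma\ge1$ be integers. Suppose every edge of $G$ splits $\lambda$ tokens between its ends, so that a node $r$ receives $\sigma+1$ tokens in total and every other node receives $\sigma$. Write $x\leadsto y$ if $xy$ is an edge from which $x$ receives at least one token. Let $R$ be the set of nodes reachable from $r$ along $\leadsto$, including $r$. Then
\[
\rho(G)=\frac1\lambda\Bigl(\sigma+\frac1{|R|}\Bigr).
\]
\end{lemma}

\begin{proof}
For a nonempty set $S$, let $\out(S)$ be the number of tokens that nodes of $S$ receive from edges leaving $S$. Counting all tokens received in $S$ gives
\[
\lambda|E(S)|=\sigma|S|+[r\in S]-\out(S).
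\]
Since $\out(S)$ is a nonnegative integer, $S$ has density above $\sigma/\lambda$ if and only if $r\in S$ and $\out(S)=0$. This says that $S$ contains $r$ and is closed under $\leadsto$. Such a set has density $(\sigma+1/|S|)/\lambda$, and the smallest such set is $R$.
\end{proof}

A digraph is \emph{oriented} if it has no loops and at most one arc between any two nodes. For a digraph $D$ with a fixed root $r$, let $R_D$ be the set of nodes reachable from $r$. We show, for each family, how to read $|R_D|$ from a maximum density.

\subsection{Varying-Degree Graph}

\begin{lemma}\label{lem:regular}
Let $D$ be a dynamic oriented graph on $n$ nodes, with in- and out-degrees at most $d$. There is a dynamic graph $G$ with $2n+2d+1$ nodes and degrees at most $3d+1$ such that
\[
\rho(G)=d+\frac1{|R_D|+n+2d+1}.
\]
Each update of $D$ causes two updates of $G$. If instead $D$ changes by switches that preserve its out-degrees, then $G$ changes by the same switches.
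\end{lemma}

\begin{proof}
Let the nodes of $D$ be $v_1,\dots,v_n$. Add nodes $z_i$, indexed modulo $n+2d+1$, with arcs from $z_i$ to $z_{i+1},\dots,z_{i+d}$. They form a strongly connected oriented graph. If $v_i$ has out-degree $b$ in $D$, give it \emph{padding arcs} to $z_{i+1},\dots,z_{i+d-b}$. The root gets one more padding arc, to the next $z$-node. Let $G$ be the underlying undirected graph.

The root has out-degree $d+1$ and at least one padding arc. Every other node has out-degree $d$. Let each arc give one token to its tail, and apply Lemma~\ref{lem:tokens} with $\lambda=1$ and $\sigma=d$. The set $R$ consists of $R_D$ and all $z$-nodes.

A $z$-node receives at most $d+1$ padding arcs, which gives the degree bound. An update of $D$ exchanges an arc with the last padding arc of its tail, deleting first. If out-degrees are preserved, no padding arc changes.
\end{proof}

\subsection{Expander Graph}

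Let $D$ be a dynamic oriented graph on $n$ nodes, with in- and out-degrees at most two.

\paragraph{Fixing the degrees.}
We extend $D$ to an oriented graph $D^+$ with $O(n)$ nodes.
\begin{itemize}
\item Each node of $D$ has two out-slots and two in-slots, each with a new dummy node. A free out-slot $p$ of $u$ gives the arc $u\to\bar p$. A free in-slot $q$ of $v$ gives the arc $\bar q\to v$.
\item An arc $u\to v$ of $D$ occupies an out-slot $p$ of $u$ and an in-slot $q$ of $v$. It is represented by $u\to v$ and $\bar q\to\bar p$.
\item Each node of $D$, and each dummy of an in-slot, has a static arc to its own new anchor node.
\item A base expander $X$ is placed on the anchors and the dummies of out-slots. Each edge $xy$ of $X$ becomes a directed triangle $x\to y\to w_{xy}\to x$ with a new node $w_{xy}$.
\end{itemize}
An update of $D$ is one switch in $D^+$, and this switch preserves in- and out-degrees. All these degrees are at most $d_0=\Delta_0+3$. Every node has out-degree at least one, and the nodes of $D$ have out-degree exactly three.

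Let $Z$ consist of the nodes of $X$ and the nodes $w_{xy}$. It is strongly connected, it contains the anchor of $r$, and no arc leaves it. No arc enters the dummy of an in-slot. Therefore
\begin{equation}\label{eq:plus}
R_{D^+}=R_D\cup Z .
\end{equation}

\paragraph{Reduction graph.}
Put $\lambda=d_0+2$. Replace each node of $D^+$ of out-degree $b$ by a static cycle made of $b$ consecutive segments. The nodes of each segment have \emph{positions} $0,\dots,\lambda-1$. In the cycle of $r$, the last segment is one node shorter and ends at position $\lambda-2$.

Each arc of $D^+$ becomes an edge between two cycles. The $b$ outgoing arcs start at the $b$ nodes of position $0$, one at each. The incoming arcs end at distinct nodes of positions $1,\dots,\lambda-2$ in the first segment. Each slot, and the changing arc of each dummy, keeps a fixed node. Call the resulting graph $H$.

\begin{lemma}\label{lem:densehost}
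For an absolute constant $h>0$, the graph $H$ is a switching $h$-expander with $O(n)$ nodes. Each update of $D$ is one switch, and $\rho(H)$ determines $|R_D|$.
\end{lemma}

\begin{proof}
Every node has two cycle edges and at most one other edge, and switches of $D^+$ are switches of $H$. For a node $x$ of $X$, form a cluster from the cycles of $x$, of the node that $x$ anchors (if any), and of the nodes $w_{xy}$ with an arc into $x$. These clusters partition $H$, have constant size, and are connected by static edges. Lemma~\ref{lem:cluster} gives the expansion.

Now distribute $\lambda$ tokens from each edge. An edge that represents an arc gives all its tokens to its tail. The cycle edge from a node of position $i$ to its successor gives $i$ tokens to that node and $\lambda-i$ to the successor. A node of position $i\ge1$ then receives $(\lambda-i+1)+i=\lambda+1$ tokens. A node of position $0$ receives $\lambda$ tokens from its arc, none from the next cycle edge, and one from the previous cycle edge. The only exception is the node following the short segment, which receives two from the previous edge. So Lemma~\ref{lem:tokens} applies with $\sigma=\lambda+1$ and with this node as the root.

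Every node receives a token from the edge to its predecessor, so each cycle is strongly connected under $\leadsto$. The other edges can be followed exactly in the direction of their arcs. By~\eqref{eq:plus}, the set $R$ is the union of the cycles of $R_D\cup Z$. Thus
\[
|R|=3\lambda|R_D|+\lambda\sum_{z\in Z}\deg^+(z)-1 .
\]
The sum is fixed, so $\rho(H)$ determines $|R|$ and then $|R_D|$.
\end{proof}

\subsection{Power-law Graph}

\begin{lemma}\label{lem:densepl}
Let $\beta>2$ and let $D$ be as in the previous subsection. There is a dynamic $\beta$-power-law graph with $O(n)$ nodes whose maximum density determines $|R_D|$. Each update of $D$ is one switch.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:regular} to $D^+$ with $d=\max\{d_0,c_\beta\}$. The resulting graph $G$ has degrees between $d$ and $3d+1$, and it changes by switches. Add the graph $P$ of Lemma~\ref{lem:pad}. Stars have maximum density below $1$, and the other components of $P$ have maximum density at most $c_\beta/2$. Both bounds are below $\rho(G)$, so the union has maximum density $\rho(G)$. This determines $|R_{D^+}|$, which equals $|R_D|+|Z|$ by~\eqref{eq:plus}.
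\end{proof}

\subsection{Complexity of the Reductions}

It remains to show that maintaining $|R_D|$ is hard. The next lemma is a bounded-degree version of the reduction in~\cite{AV14}.

\begin{lemma}\label{lem:cover}
Let $F_1,\dots,F_K$ be subsets of a universe $B$, of total size $W$, and let $\Delta\ge2$. There is an acyclic digraph $D$ with $O(K+|B|+W/\Delta)$ nodes, and with in- and out-degrees at most $\Delta$, that supports the following operations. Selecting or unselecting a set takes one arc update. Counting the elements that lie in no selected set takes two arc updates and two queries for $|R_D|$.
\end{lemma}

\begin{proof}
Take a path $r\to r_1\to\dots\to r_K$. For each set $F_i$, take a directed path $P_i$ on $1+\lfloor|F_i|/(\Delta-1)\rfloor$ nodes. For each element $b$ that lies in $f_b$ sets, take a directed path $Q_b$ on $1+\lfloor f_b/(\Delta-1)\rfloor$ nodes, with an arc from its last node to a new node $b^*$. For each $b\in F_i$, add an arc from $P_i$ to $Q_b$, so that each node is incident with at most $\Delta-1$ such arcs. To select $F_i$, insert the arc from $r_i$ to the first node of $P_i$. Then $b^*$ is reachable if and only if $b$ lies in a selected set.

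Finally, take a directed path on new nodes $g_b$, for $b\in B$, and add the arcs $g_b\to b^*$. Inserting an arc from $r$ to the first node of this path increases $|R_D|$ by $|B|$ plus the number of elements in no selected set. We query before and after the insertion, and then delete the arc.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vary}]
Let $k$ be even, and put $a=\max\{1,\lceil k\tau/(1+\tau)\rceil\}$, so that $a\le k/2$. Given $M\subseteq[n]^k$, let $B$ be the set of all tuples $y=(y_{a+1},\dots,y_k)\in[n]^{k-a}$. Use the sets
\[
F_x=\{y:(x,y)\in M\}\quad(x\in[n]^a),\qquad
F_{j,i}=\{y:y_j=i\}\quad(a<j\le k,\ i\in[n]).
\]
On a query $(U_1,\dots,U_k)$, first select all $F_{j,i}$ with $i\notin U_j$. The uncovered elements are then exactly those of $U_{a+1}\times\dots\times U_k$. Next select all $F_x$ with $x\in U_1\times\dots\times U_a$. The answer is yes if and only if the number of uncovered elements drops. Then unselect everything. This takes $O(n^a)$ updates and $O(1)$ queries.

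Apply Lemma~\ref{lem:cover} with $\Delta=\max\{2,\lceil n^{k\tau/(1+\tau)}\rceil\}$. Here $K=O(n^a)$, $|B|=n^{k-a}$ and $W=O(n^k)$. So each of $K$, $|B|$ and $W/\Delta$ is $O(n^{k/(1+\tau)})$. Add isolated nodes to $D$ if it has fewer than $n^{k/(1+\tau)}$ nodes. Lemma~\ref{lem:regular} with $d=\Delta$ now gives a graph with $N=\Theta(n^{k/(1+\tau)})$ nodes and maximum degree $O(N^\tau)$. We have
\[
n^k=\Theta(N^{1+\tau})\qquad\text{and}\qquad n^{k-a}=\Theta(N^\mu),\quad\text{where }\mu=(1+\tau)(1-a/k).
\]
An algorithm with $u=O(N^{\mu-\epsilon})$ and $q=O(N^{1+\tau-\epsilon})$ would answer the $n$ queries in total time $O(n^{k+1}N^{-\epsilon})=O(n^{k+1-\epsilon})$, after polynomial preprocessing. So the problem is $(\mu,1+\tau)$-hard under \oumv{k}.

For $k=2$ we have $a=1$ and $\mu=(1+\tau)/2$. In general $a\le k\tau/(1+\tau)+1$, which gives $\mu\ge1-2/k$. Taking $k$ large proves the second claim.
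\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
By Lemmas~\ref{lem:densehost} and~\ref{lem:densepl}, an algorithm for either family maintains $|R_D|$ in acyclic digraphs with in- and out-degrees at most two. The number of nodes and the number of operations grow by constant factors.

\emph{\oumv{k}.} For $\tau=0$, the previous proof has $\Delta=2$, $a=1$ and $\mu=1-1/k$. Using Lemma~\ref{lem:densehost} or~\ref{lem:densepl} in place of Lemma~\ref{lem:regular} proves (a). Taking $k$ large gives the corresponding part of (b).

\emph{\ov{}.} Suppose $p=O(N^c)$ for some $c\ge2$, and $u,q=O(N^{1-\epsilon})$. Split the second list into blocks of $g=\lceil n^{1/(2c)}\rceil$ vectors. For each block, apply Lemma~\ref{lem:cover} with $\Delta=2$, with the block as the universe, and with $F_i$ the set of its vectors that have a $1$ in coordinate $i$. This gives $N=O(gw)$. For a vector of the first list, select the sets indexed by its support. An element is then uncovered if and only if it is orthogonal to that vector. Doing this for all vectors and all blocks takes total time
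\[
O\Bigl(\frac ng(gw)^c+n\cdot\frac ng\cdot w\,(gw)^{1-\epsilon}\Bigr)
=O\bigl(n^{3/2}w^c+n^{2-\epsilon/(2c)}w^2\bigr),
\]
which contradicts the conjecture.

\emph{$k$-Cycle.} Take $D$ from Lemma~\ref{lem:cycle}, with root $s$. At a query, $s$ reaches $t$ if and only if deleting the one arc into $t$ decreases $|R_D|$. So an algorithm with $p=O(N^{2-\epsilon})$ and $u,q=O(N^{1-\epsilon})$ performs a run in time $O(n^{2-\epsilon})=O(m^{2-\epsilon/2})$, for every $k$.
\end{proof}

\begin{remark}\label{rem:pre}
In all three reductions from $k$-Cycle, the initial graph depends on the size of the instance but not on its arcs. After a run we can delete all arcs of $D$ and continue with another instance. So the bounds hold with any polynomial preprocessing time if the $k$-Cycle hypothesis is assumed for the average time per instance, over polynomially many instances.
\end{remark}

\appendix
\section{Related Work}\label{sec:related}

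\emph{Hypotheses.} Several standard hypotheses were refuted in 2026. They include 3SUM and APSP~\cite{AV26}, the Hyperclique hypothesis~\cite{Fis26}, and the Exponential Time Hypothesis, and with it SETH (see the account in~\cite{Fis26}). We use none of these. The \ov{} conjecture was traditionally derived from SETH, but here it is assumed directly. We know of no refutation of the conjectures in Section~\ref{sec:prelim}.

\emph{Approximation and related parameters.} Our bounds for matching and density concern exact values. Both admit fast $(1+\delta)$-approximations, for matching in bounded-degree graphs~\cite{GP13} and for density in all graphs~\cite{SW20}. Majewski and Pilipczuk~\cite{MP26} reduce \ov{} to maintaining the degeneracy. That parameter agrees with the maximum density only up to a constant factor, and their reduction goes through dynamic circuit evaluation.

\begin{thebibliography}{99}\small

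\bibitem{AV14} A.~Abboud and V.~Vassilevska Williams. Popular conjectures imply strong lower bounds for dynamic problems. FOCS 2014. arXiv:1402.0054.

\bibitem{AW23} A.~Abboud and N.~Wallheimer. Worst-case to expander-case reductions. ITCS 2023. arXiv:2211.12833.

\bibitem{AW24} A.~Abboud and N.~Wallheimer. Worst-case to expander-case reductions: derandomized and generalized. arXiv:2403.08394, 2024.

\bibitem{ACL01} W.~Aiello, F.~Chung and L.~Lu. A random graph model for power law graphs. \emph{Experimental Mathematics} 10, 2001.

\bibitem{AV26} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

\bibitem{AYZ95} N.~Alon, R.~Yuster and U.~Zwick. Color-coding. \emph{J.~ACM} 42, 1995.

\bibitem{AHR19} B.~Ancona, M.~Henzinger, L.~Roditty, V.~Vassilevska Williams and N.~Wein. Algorithms and hardness for diameter in dynamic graphs. ICALP 2019.

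\bibitem{Cha00} M.~Charikar. Greedy approximation algorithms for finding dense components in a graph. APPROX 2000.

\bibitem{CKL22} L.~Chen, R.~Kyng, Y.~P.~Liu, R.~Peng, M.~Probst Gutenberg and S.~Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. FOCS 2022.

\bibitem{Fis26} N.~Fischer. The Hyperclique Hypothesis is false. arXiv:2611.03880, 2026.

\bibitem{GG81} O.~Gabber and Z.~Galil. Explicit constructions of linear-sized superconcentrators. \emph{J.~Comput.\ Syst.\ Sci.} 22, 1981.

\bibitem{GIKW17} J.~Gao, R.~Impagliazzo, A.~Kolokolova and R.~Williams. Completeness for first-order properties on sparse structures with algorithmic applications. SODA 2017.

\bibitem{Gol84} A.~V.~Goldberg. Finding a maximum density subgraph. Technical report, UC Berkeley, 1984.

\bibitem{GP13} M.~Gupta and R.~Peng. Fully dynamic $(1+\epsilon)$-approximate matchings. FOCS 2013.

\bibitem{Hak65} S.~L.~Hakimi. On the degrees of the vertices of a directed graph. \emph{J.~Franklin Institute} 279, 1965.

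\bibitem{HKNS15} M.~Henzinger, S.~Krinninger, D.~Nanongkai and T.~Saranurak. Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture. STOC 2015. arXiv:1511.06773.

\bibitem{HPS22} M.~Henzinger, A.~Paz and A.~R.~Sricharan. Fine-grained complexity lower bounds for families of dynamic graphs. ESA 2022. arXiv:2208.07572.

\bibitem{JX22} C.~Jin and Y.~Xu. Tight dynamic problem lower bounds from generalized BMM and OMv. STOC 2022. arXiv:2202.11250.

\bibitem{KS81} R.~M.~Karp and M.~Sipser. Maximum matchings in sparse random graphs. FOCS 1981.

\bibitem{LVW18} A.~Lincoln, V.~Vassilevska Williams and R.~Williams. Tight hardness for shortest cycles and paths in sparse graphs. SODA 2018.

\bibitem{MP26} K.~Majewski and M.~Pilipczuk. SETH-based lower bound for dynamic degeneracy. arXiv:2609.16303, 2026.

\bibitem{OAI26} OpenAI. Almost-linear-time maximum-cardinality matching in general graphs. Preprint, github.com/openai/math, September 2026.

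\bibitem{PVW20} M.~Probst Gutenberg, V.~Vassilevska Williams and N.~Wein. New algorithms and hardness for incremental single-source shortest paths in directed graphs. STOC 2020. arXiv:2001.10751.

\bibitem{SW20} S.~Sawlani and J.~Wang. Near-optimal fully dynamic densest subgraph. STOC 2020. arXiv:1907.03037.

\end{thebibliography}

\end{document}
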